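# Exact Hawking radiation of massive bosons via tunneling from black strings

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the Hawking radiation of massive bosons from the 4-dimensional rotating black string and the 5-dimensional black string without the WKB approximation. First, we build the one-particle space of the Proca field from Euclidean solutions of finite action. Then we prove that the thermal state at $T_H=\kappa/2\pi$ extends across the horizon as a Hadamard state, the Hartle–Hawking–Israel state. Its tunneling rate is exactly $\exp[-(\omega-j\Omega)/T_H]$ for every mass and polarization. No other temperature is compatible with a regular horizon, and every regular state has the same thermal correlations close to the horizon. Earlier existence theorems concern scalar fields. The present one covers massive $p$-forms in any dimension, and it allows rotation, noncompact horizons and anti-de Sitter asymptotics.

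**Keywords:** Massive bosons; Hawking radiation; Black strings; Hadamard states

## 1 Introduction

Black holes are thermal objects. Bekenstein assigned them an entropy proportional to the horizon area [1], and Hawking showed that they radiate at the temperature $\kappa/2\pi$, where $\kappa$ is the surface gravity [2].

A popular derivation treats this radiation as tunneling, using either null geodesics [3] or the Hamilton–Jacobi equation [4,5]. Kruglov applied the second method to vector bosons [6]. Feng and Yang used it to find the tunneling rates and temperatures of the 4-dimensional rotating black string and the 5-dimensional black string [7], and charged strings were treated in Ref. [8]. Later work showed that the leading WKB order is independent of spin [9], and there is a formal argument that higher orders leave the temperature unchanged [10]. These calculations rest on a prescription for passing a pole at the horizon. They do not show that any quantum state has the computed rate and is also regular there.

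For scalar fields this question has been answered. Hartle, Hawking and Israel proposed such a state [11]. Kay and Wald proved that regularity and stationarity force the Hawking temperature [12]. Sanders proved existence for static horizons [13], and Gérard for stationary ones [14]. Gérard's theorem assumes a globally hyperbolic spacetime with a compact bifurcation surface, so it excludes both black strings even for scalars. Moretti and Pinamonti, following Fredenhagen and Haag [15], showed that scalar tunneling does not depend on the choice of regular state [16].

Less is known for massive vector bosons. Regular (Hadamard) Proca states exist on globally hyperbolic spacetimes [17], but those constructions do not produce a state that is thermal outside a horizon. Recent papers define the Schwarzschild vacua by mode sums [18] and compute the Kerr emission spectrum [19], without a proof of regularity. The Unruh state has been constructed rigorously for massless Teukolsky fields [20]. To our knowledge, the existence of the Hartle–Hawking–Israel state has not been proved for the Proca field on any black hole. The scalar proofs do not transfer directly, because the Euclidean Proca operator is not elliptic and the associated wave equation has an indefinite inner product.

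In this paper we prove that this state exists, that its temperature is the only possible one, and that the near-horizon radiation is state independent. The continuation to a Euclidean half-disc comes from Refs. [11,13,21]. The use of boundary values, with a density argument at the bifurcation surface, follows Gérard [14]. We also use Hilbert-space-valued wavefront sets [22] and the scaling idea of Refs. [15,16]. The new ingredient is to take as one-particle norm the Killing energy integrated over Euclidean time. This norm is manifestly positive, it produces the Bose factor, and it controls the field up to the bifurcation surface without inverting any Euclidean operator.

The paper is organized as follows. Section 2 treats the rotating black string, by an argument that uses only two properties of its metric, and ends with the main theorem. Section 3 applies the theorem to the 5-dimensional black string. Section 4 contains the discussion and conclusion. We set $\hbar=1$.

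## 2 Massive bosons tunneling from the rotating black string

The rotating black string has the metric [23]

$$ds^2=-\Delta\Big(\gamma\,dt-\frac{\delta}{\alpha^2}d\phi\Big)^2+r^2(\gamma\,d\phi-\delta\,dt)^2+\frac{dr^2}{\Delta}+\alpha^2r^2dz^2,\qquad \Delta=\alpha^2r^2-\frac{b}{\alpha r}. \tag{1}$$

Here $\alpha^2=-\Lambda/3$, $b>0$, $\gamma\ge1$ and $\gamma^2-\delta^2/\alpha^2=1$. The horizon is at $r_+=b^{1/3}/\alpha$. We pass to the corotating angle $\varphi=\phi-\Omega t$ with the constant $\Omega=\delta/\gamma$. The exterior is then $\mathbb R\times S$ with

$$g=-N^2dt^2+h_{ij}(dx^i+w^idt)(dx^j+w^jdt), \tag{2}$$

where $h=dr^2/\Delta+h_{\varphi\varphi}d\varphi^2+\alpha^2r^2dz^2$ and

$$h_{\varphi\varphi}=\gamma^2r^2-\frac{\Delta\delta^2}{\alpha^4}\ge r^2,\qquad N^2=\frac{\Delta r^2}{h_{\varphi\varphi}},\qquad w=\frac{\Delta\delta}{\gamma\alpha^2h_{\varphi\varphi}}\,\partial_\varphi .$$

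We need only the following two properties.

**(I)** The Killing field $\chi=\partial_t$ is uniformly timelike: $|w|_h\le vN$ for a constant $v<1$.

**(II)** Near the horizon, $S$ has coordinates $(\rho,y)$ with $\rho>0$ and $y$ in a manifold $\mathcal B$. In terms of

$$X=\rho\cosh\kappa t,\qquad T=\rho\sinh\kappa t,\qquad s=X^2-T^2,\qquad \varpi=X\,dT-T\,dX,$$

the metric is

$$g=c\,(dX^2-dT^2)+Q(ds,\varpi,dy). \tag{3}$$

Here $Q$ is a quadratic form, positive on the $dy$ directions. The function $c>0$ and the coefficients of $Q$ are smooth in $(s,y)$ near $s=0$.

For the string, (I) follows from $|w|^2/N^2=\Delta\delta^2/(\gamma^2\alpha^4r^2)\le1-\gamma^{-2}$. To verify (II), put

$$\kappa=\frac{\Delta'(r_+)}{2\gamma}=\frac{3\alpha^2r_+}{2\gamma},\qquad s=\rho^2=\exp\Big(2\gamma\kappa\int\frac{dr}{\Delta}\Big). \tag{4}$$

Then $s$ is a smooth function of $r$ with a simple zero at $r_+$. One has $dr^2/\Delta-\Delta\,dt^2/\gamma^2=c\,(dX^2-dT^2)$ with $c=\Delta/(\gamma^2\kappa^2s)$. The cross term is a constant multiple of $\Delta\,dt\,d\varphi=(\Delta/\kappa s)\,\varpi\,d\varphi$. This gives (3).

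From now on $g$ is any orientable metric with properties (I) and (II). Equation (3) extends it through the horizon, and $(X,T)\to(-X,-T)$ supplies a second exterior. The two copies $S_R,S_L$ of $S$ and the bifurcation surface $\mathcal B=\{X=T=0\}$ form a smooth spacelike hypersurface $\Sigma$. Near $\mathcal B$, the metric $h$ is smooth and $N/\rho$ is smooth and positive.

Let $\mathcal D$ be any globally hyperbolic region with Cauchy surface $\Sigma$, and let $\mathcal D_R,\mathcal D_L$ be its parts in the two exteriors. Causal curves near the horizon obey $|d\rho/dt|\le C\rho$, so they cannot reach it in finite $t$. Hence $S_R$ and $S_L$ are Cauchy surfaces of $\mathcal D_R$ and $\mathcal D_L$. The Killing flow moves every point of the horizon into $\mathcal D$.

**The Proca field and its states.** A boson of mass $m>0$ is described by a $p$-form $\psi$ with

$$d^*F+m^2\psi=0,\qquad F=d\psi , \tag{5}$$

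where $d^*$ is the codifferential of $g$. Vector bosons have $p=1$ and scalars have $p=0$. Equation (5) is equivalent to the pair $d^*\psi=0$, $P\psi=0$, where $P=d^*d+dd^*+m^2$ is normally hyperbolic. Its Green operators are those of $P$ composed with $1+m^{-2}dd^*$.

The Cauchy data $\zeta=(a,\Pi)$ are the pullbacks to $\Sigma$ of $\psi$ and $i_{\mathbf n}F$, where $\mathbf n$ is the future unit normal. They are unconstrained, and their symplectic form is

$$\sigma(\zeta,\zeta')=\int_\Sigma(a\cdot\Pi'-\Pi\cdot a')\,d\mathrm{vol}_h .$$

For each test form $f$ on $\mathcal D$, Green's formula gives smooth compactly supported data $\zeta_f$ such that $\psi(f):=\int f\cdot\psi\,d\mathrm{vol}_g=\sigma(\zeta_f,\psi)$ on all solutions. The quantum field obeys $[\psi(f),\psi(f')]=iG(f,f')$, with $G(f,f')=\sigma(\zeta_f,\zeta_{f'})$.

A *two-point function* is a distributional bisolution $W$ of (5) such that $W(\bar f,f)\ge0$ and $W(f,f')-W(f',f)=iG(f,f')$. Each one defines a Gaussian state. We regard it equally as a function of the data $\zeta_f,\zeta_{f'}$. Let $\mathcal N$ be the set of nonzero null covectors that are negative on future timelike vectors. The state is regular, or *Hadamard*, if its wavefront set satisfies [17,24]

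$$\mathrm{WF}(W)\subset\mathcal N\times(-\mathcal N). \tag{6}$$

A symmetric kernel that obeys (6) is smooth, since transposition reverses the signs. In particular, two Hadamard two-point functions differ by a smooth bisolution.

**Evolution in the exterior.** From here on $d$ also denotes the exterior derivative on $S$, and $d^\dagger$ is its adjoint for $h$. We identify vectors and covectors by $h$. Define

$$u=(u_1,u_2,u_3,u_4)=(ma,\ da,\ \Pi,\ m^{-1}d^\dagger\Pi),$$

$$Mu=(Nu_1+w\wedge u_4,\ \ Nu_2+w\wedge u_3,\ \ Nu_3+i_wu_2,\ \ Nu_4+i_wu_1).$$

The Gauss law says that $u_4$ is the pullback of $m\,i_{\mathbf n}\psi$. Since $\chi=N\mathbf n+w$, we have

$$m\psi=u_1+dt\wedge(Mu)_4,\qquad F=u_2+dt\wedge(Mu)_3 . \tag{7}$$

The Killing energy is $\tfrac12(u,Mu)$, where $(\cdot,\cdot)$ is the $L^2(d\mathrm{vol}_h)$ product, antilinear in its first entry. Hamilton's equations are $m\dot a=m(Mu)_3+d(Mu)_4$ and $\dot\Pi=-m(Mu)_1-d^\dagger(Mu)_2$. Thus Eq. (5) is equivalent to

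$$\dot u=\mathcal JMu,\qquad \mathcal Jq=\big(mq_3+dq_4,\ \ dq_3,\ \ -mq_1-d^\dagger q_2,\ \ -d^\dagger q_1\big), \tag{8}$$

together with the constraints $mu_2=du_1$ and $mu_4=d^\dagger u_3$. Every element of the range of $\mathcal J$ satisfies these constraints.

By (I), $(1-v)N\le M\le(1+v)N$. So $M$ is an isomorphism from $\mathcal L=L^2(N\,d\mathrm{vol}_h)$ onto its dual $\mathcal L'=L^2(N^{-1}d\mathrm{vol}_h)$, and $\langle u,u'\rangle=(u,Mu')$ is a Hilbert product on $\mathcal L$.

Let $L$ be the closure, from $\mathcal L'$ to $\mathcal L$, of the map $(q_3,q_4)\mapsto(mq_3+dq_4,dq_3)$ on test forms. Then $\mathcal J=\begin{pmatrix}0&L\\-L^\dagger&0\end{pmatrix}$ is skew-adjoint in the dual pairing. Therefore

$$H=i\mathcal JM$$

is self-adjoint on $\mathcal L$, and $\overline{Hu}=-H\bar u$. For the metric (1), this choice of domain fixes the boundary condition at anti-de Sitter infinity, and it commutes with rotations.

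We restrict $H$ to the closure $\mathcal E$ of its range, and write $P_{\mathcal E}$ for the orthogonal projection onto $\mathcal E$. Vectors $u\in\mathcal E$ satisfy the constraints, so $e^{-itH}u$ defines a solution of (5) in the whole exterior.

For a quadruple $q$ of test forms on $S$, put $r_q=P_{\mathcal E}M^{-1}q$. Then

$$(q,u)=\langle r_q,u\rangle\quad(u\in\mathcal E),\qquad Hr_q=i\mathcal Jq . \tag{9}$$

For test data $\zeta=(a,\Pi)$ on $S$, take $q=(-\Pi/m,0,a,0)$ and call the resulting vector $r_\zeta$. Then $\mathcal Jq$ is the vector $u$ built from $\zeta$, and so

$$\sigma(\bar\zeta,u)=\langle r_\zeta,u\rangle,\qquad \langle r_\zeta,Hr_{\zeta'}\rangle=i\sigma(\bar\zeta,\zeta'). \tag{10}$$

Similarly, for a test form $f$ in the exterior, the value of $\psi(\bar f)$ on the solution $e^{-itH}u$ is $\langle r_f,u\rangle$ for some $r_f\in\mathrm{Dom}\,H$. Translating $f$ by the time $t$ replaces $r_f$ by $e^{itH}r_f$.

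**Thermal states and the tunneling rate.** For $\beta>0$ define

$$n_\beta(E)=\frac{E}{1-e^{-\beta E}},\qquad W_\beta(\bar f,f')=\langle r_f,n_\beta(H)\,r_{f'}\rangle . \tag{11}$$

Complex conjugation gives $W_\beta(f',\bar f)=\langle r_f,n_\beta(-H)r_{f'}\rangle$. Since $n_\beta>0$ and $n_\beta(E)-n_\beta(-E)=E$, Eq. (10) shows that $W_\beta$ is a two-point function in the exterior.

Couple a probe weakly to the translates $O(t)$ of $O=\psi(\bar f)$. Its first-order rates for giving the energy $E$ to the field and for receiving it are the Fourier transforms of $\langle O(t)O^\dagger\rangle$ and $\langle O^\dagger O(t)\rangle$. In the state $W_\beta$ these are $n_\beta(E)\,d\nu(E)$ and $n_\beta(-E)\,d\nu(E)$, where $\nu$ is the spectral measure of $H$ in the vector $r_f$. Their ratio is the tunneling rate

$$\Gamma=\frac{\Gamma_{\rm emission}}{\Gamma_{\rm absorption}}=e^{-\beta E}. \tag{12}$$

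This is the KMS condition, and so far $\beta$ is arbitrary. The real question is which $\beta$, if any, gives a state that is regular at the horizon.

**Euclidean solutions.** Set $\beta=\beta_H:=2\pi/\kappa$ and $n=n_{\beta_H}$. The substitution $t=-i\tau$ turns (2) into a nondegenerate complex metric $g_E$ on $\mathcal M_E=(0,\beta/2)\times S$. Put $X=\rho\cos\kappa\tau$ and $Y=\rho\sin\kappa\tau$. Then $g_E$ is the metric (3) with $T=-iY$, so it is smooth up to $X=Y=0$.

Because $\kappa\beta/2=\pi$, the region $\mathcal M_E$ fills the half-plane $Y>0$ near $\mathcal B$. Its closure is a smooth manifold with boundary $\Sigma$. The face $\tau=0$ is $S_R$ and the face $\tau=\beta/2$ is $S_L$. This is the only step of the construction that uses the value of $\beta$.

Let $u\in\mathcal E$ have bounded spectral support. Inserting $e^{-\tau H}u$ and $dt=-i\,d\tau$ into (7) gives a solution $\psi^E_u$ of Eq. (5) for the metric $g_E$. Let $\mathcal H$ be the completion of these vectors in the norm

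$$\|u\|_{\mathcal H}^2=2\int_0^{\beta/2}\|e^{-\tau H}u\|^2d\tau=\langle u,n(H)^{-1}u\rangle . \tag{13}$$

Measured with $N^2d\tau^2+h$, the forms (7) obey $m^2|\psi^E_u|^2+|d\psi^E_u|^2\le C|e^{-\tau H}u|^2$ pointwise. The volume element of that metric is $N\,d\tau\,d\mathrm{vol}_h$. Near $\mathcal B$ the metric is locally uniformly equivalent to $dX^2+dY^2+dy^2$. Hence, for every compact $\mathcal K\subset\overline{\mathcal M_E}$, including sets that meet $\mathcal B$,

$$\|\psi^E_u\|_{L^2(\mathcal K)}+\|d\psi^E_u\|_{L^2(\mathcal K)}\le C_{\mathcal K}\|u\|_{\mathcal H}. \tag{14}$$

By continuity, every $u\in\mathcal H$ defines a Euclidean solution obeying (14).

We cover $\Sigma$ by Lorentzian charts $(T,x)$ and matching Euclidean charts $(Y,x)$:

- near $\mathcal B$, the coordinates above, with $x=(X,y)$;
- near $S_R$, $T=t$ and $Y=\tau$;
- near $S_L$, $T=-t$ and $Y=\beta/2-\tau$.

In each chart $\partial_T$ is future timelike. The substitution $T=-iY$ carries the Taylor series of $g$ at $\Sigma$ into that of $g_E$, and it commutes with the changes of chart. We write Euclidean components in the basis containing $dT=-i\,dY$.

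**Lemma.** *For each $u\in\mathcal H$, the form $\psi_u^E$ has a Taylor series at $Y=0$ with distributional coefficients. There is a unique solution $\psi_u$ of (5) on $\mathcal D$ whose Taylor series at $T=0$ corresponds to it under $T=-iY$. Moreover, $\mathrm{WF}(\psi_u)\subset\mathcal N$.*

*Proof.* The form $\psi_u^E$ is locally square integrable up to the boundary. It is annihilated by $d^*_E$ and $P_E$, and $\Sigma$ is noncharacteristic for $P_E$. It is therefore a smooth function of $Y\ge0$ with values in distributions in $x$ [25, Sec. 4.4].

The rotated series solves $P\psi=0$ and $d^*\psi=0$ formally. Let $\psi_u$ be the solution of $P\psi_u=0$ with the same first two coefficients. The equation determines all higher coefficients, so $\psi_u$ has the rotated series. Then $d^*\psi_u$ solves $P\,d^*\psi_u=0$ with zero data and vanishes. Thus $\psi_u$ solves (5).

For the wavefront set we work near one point of $\Sigma$. Write $P/g^{TT}=D_T^2+a_1D_T+a_2$, where $D_T=-i\partial_T$ and $a_1,a_2$ are differential operators in $x$ with scalar principal symbols. Since $\partial_T$ is timelike, the characteristic roots satisfy $\mu_-<0<\mu_+$. Modulo operators that are smoothing in $x$,

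$$P/g^{TT}\equiv(D_T-B_+)(D_T-B_-),$$

provided that

$$B_+=-a_1-B_-,\qquad B_-^2+a_1B_-+a_2+(D_TB_-)\equiv0 .$$

We solve for a properly supported pseudodifferential operator $B_-(T)$ with principal symbol $\mu_-$. Each lower term of its symbol is a polynomial in derivatives of the earlier terms and of the coefficients, divided by $\mu_+-\mu_-$.

The same recursion, with $\partial_Y$ in place of $D_T$, factors the Euclidean operator as $(\partial_Y-B^E_+)(\partial_Y-B^E_-)$ for small $Y$. The recursion commutes with the substitution $T=-iY$ in Taylor series. Hence $B^E_\pm(0)\equiv B_\pm(0)$.

Put $\Xi=(\partial_Y-B_-^E)\psi_u^E$. Then $(\partial_Y-B_+^E)\Xi$ is smooth up to $Y=0$, and the principal symbol of $B^E_+$ has positive real part. The parametrix for such parabolic equations [26, Ch. III] is a family $R(Y)$ of operators, uniformly of order zero, with three properties:

- $R(0)$ is a given cutoff function;
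- $R(Y)$ is smoothing for $Y>0$;
- $\partial_YR+RB^E_+$ is smoothing uniformly in $Y\ge0$.

It follows that $R(0)\Xi(0)=R(Y_0)\Xi(Y_0)-\int_0^{Y_0}\partial_Y(R\,\Xi)\,dY$ is smooth.

Now $\Xi_L=(D_T-B_-)\psi_u$ agrees with $\Xi(0)$ at $T=0$ up to a smooth term, and $(D_T-B_+)\Xi_L$ is smooth. A first-order hyperbolic equation with smooth data and source has a smooth solution [25, Sec. 23.1], so $\Xi_L$ is smooth near the chosen point.

Since $P\psi_u=0$, the set $\mathrm{WF}(\psi_u)$ consists of null covectors. On those with $k_T=\mu_+$ the operator $D_T-B_-$ is elliptic, so they are excluded. The remaining ones have $k_T=\mu_-<0$ and lie in $\mathcal N$. Singularities propagate along null geodesics, all of which meet $\Sigma$, so the inclusion holds throughout $\mathcal D$. $\square$

**The state across the horizon.** Let $\zeta=(a,\Pi)$ be test data on $\Sigma$, whose support may meet $\mathcal B$. Up to constant phases, the two terms of $\sigma(\zeta,\psi_u)$ are

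$$\int_\Sigma a\wedge\star_E\,d\psi^E_u\qquad\text{and}\qquad\int_\Sigma(\star_h\Pi)\wedge\psi_u^E .$$

Extend $a$ and $\star_h\Pi$ to a pair $\tilde\zeta$ of smooth forms with compact support in $\overline{\mathcal M_E}$. Stokes' theorem, the field equation $d\star_Ed\psi^E_u=\pm m^2\star_E\psi^E_u$ and the bound (14) give

$$|\sigma(\zeta,\psi_u)|\le C\,\|\tilde\zeta\|_{H^1(\mathcal M_E)}\,\|u\|_{\mathcal H}, \tag{15}$$

where $C$ depends only on a compact set containing the support. Hence there is a vector $K\zeta\in\mathcal H$ with $\sigma(\bar\zeta,\psi_u)=\langle K\zeta,u\rangle_{\mathcal H}$. We define

$$W(\bar\zeta,\zeta')=\langle K\zeta,K\zeta'\rangle_{\mathcal H}. \tag{16}$$

By construction, $W$ is a positive distributional bisolution on $\mathcal D$. It remains to check the commutator, the condition (6) and stationarity.

Suppose first that $\zeta$ vanishes near $\mathcal B$, with parts $\zeta_R$ and $\zeta_L$. We refer both parts to the normal of increasing $t$. On the left this normal points to the past, so $\sigma=\sigma_R-\sigma_L$. For $u$ of bounded spectral support, $\psi_u$ has the data $u$ on $S_R$ and $e^{-\beta H/2}u$ on $S_L$. Equations (10) and (13) then give

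$$K\zeta=n(H)\big(r_R-e^{-\beta H/2}r_L\big),\qquad r_{R}=r_{\zeta_{R}},\quad r_L=r_{\zeta_L}.$$

With $\tilde n(E)=E/[2\sinh(\beta E/2)]$, this yields

$$W(\bar\zeta,\zeta')=\langle r_R,n(H)r_R'\rangle+\langle r_L,n(-H)r'_L\rangle-\langle r_R,\tilde n(H)r_L'\rangle-\langle r_L,\tilde n(H)r_R'\rangle . \tag{17}$$

In particular, $W=W_{\beta_H}$ on $\mathcal D_R$. Transposing (17) replaces $H$ by $-H$. Since $\tilde n$ is even, Eq. (10) gives

$$W(\bar\zeta,\zeta')-W(\zeta',\bar\zeta)=i\sigma(\bar\zeta,\zeta'). \tag{18}$$

For general data, choose smooth logarithmic cutoffs $\theta_\epsilon(\rho)$, equal to $0$ for $\rho<\epsilon^2$ and to $1$ for $\rho>\epsilon$, with $|\theta_\epsilon'|\le C/(\rho|\ln\epsilon|)$. Then $\int|\theta'_\epsilon|^2\rho\,d\rho\to0$, so $\theta_\epsilon\tilde\zeta\to\tilde\zeta$ in $H^1(\mathcal M_E)$. By (15), $K(\theta_\epsilon\zeta)\to K\zeta$. Also $\sigma(\theta_\epsilon\bar\zeta,\theta_\epsilon\zeta')\to\sigma(\bar\zeta,\zeta')$. Therefore (18) holds for all test data, and $W$ is a two-point function on $\mathcal D$.

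To prove (6), take a test form $f$ in a chart and a closed cone $\mathcal V$ such that $\mathrm{supp}f\times\mathcal V$ misses $\mathcal N$. By the Lemma,

$$\sup_{k\in\mathcal V}|k|^l\,|\psi_u(fe^{-ikx})|<\infty$$

for every $l$ and every $u\in\mathcal H$. By the uniform boundedness principle, the norm of the functional $u\mapsto\psi_u(fe^{-ikx})$ decays rapidly in $\mathcal V$. By (15), it grows at most polynomially in all directions. The Cauchy–Schwarz inequality applied to (16) gives

$$\mathrm{WF}(W)\subset(\mathcal N\cup0)\times(-\mathcal N\cup0).$$

So $W$ and its transpose have disjoint wavefront sets. Their difference is $iG$, and hence $\mathrm{WF}(W)\subset\mathrm{WF}(G)$. The latter set consists of pairs of nonzero null covectors, as it does for the Green operators of $P$ [24]. This proves (6).

A smooth bisolution that vanishes on $(\mathcal D_R\cup\mathcal D_L)^2$ has zero data on a dense subset of $\Sigma\times\Sigma$, so it vanishes everywhere. Thus $W$ is the only Hadamard two-point function that obeys (17).

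The Lie derivative $\mathcal L_\chi W$, taken in both arguments, is a bisolution obeying (6). It is symmetric because $G$ is invariant, and so it is smooth. It vanishes on $(\mathcal D_R\cup\mathcal D_L)^2$ because (17) is invariant under $r\to e^{itH}r$. Hence $\mathcal L_\chi W=0$.

**Other regular states.** Put $U=T-X$ and $V=T+X$. Let $\mathcal O\subset\mathcal D$ be a causally convex neighborhood of a point $(U,V,y)=(0,V_0,y_0)$ of the future horizon, with $V_0>0$. Let $W'$ be any Hadamard two-point function on $\mathcal O$. It need not be stationary.

Choose a real test function $\Theta\neq0$ supported near $V_0$. Choose also a real $p$-vector field $\eta$ and a real $(p-1)$-vector field $\eta'$ on $\mathcal B$, smooth, supported near $y_0$ and not both zero. Define

$$O_\lambda=\int_{S_R}\Theta(\rho/\lambda)\,\big[F(\partial_U,\eta)+m\,\psi(\partial_U,\eta')\big]\,d\mathrm{vol}_h . \tag{19}$$

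This observable measures outgoing radiation. In $D$ dimensions the pair $(\eta,\eta')$ has $\binom{D-2}{p}+\binom{D-2}{p-1}=\binom{D-1}{p}$ components, one for each polarization. The longitudinal ones are carried by $\eta'$. By the constraints, $O_\lambda$ has the form $\sigma(\zeta,\psi)$ with test data $\zeta$. It therefore equals a field smeared in a small neighborhood of its support.

Write $\partial_U=\xi\mathbf n+\ell$ on $\Sigma$, with $\ell$ tangent to $\Sigma$. On $\mathcal B$ one has $\xi=\sqrt c/2$ and $\ell=-\tfrac12\partial_\rho$. Then $O_\lambda=(q,u)$, where

$$q=\Theta(\rho/\lambda)\,q^0,\qquad q^0=(\ell\wedge\eta',\ \ell\wedge\eta,\ \xi\eta,\ \xi\eta').$$

Let $\tilde q$ be the same expression with the derivative $\Theta'$ in place of $\Theta$. Put $r=r_q$ and $\tilde r=r_{\tilde q}$.

The support of $q$ has volume $O(\lambda)$. On it, $N$ is comparable to $\lambda$, $q=O(1)$ and $\mathcal Jq=O(\lambda^{-1})$. By (9), the norms $\|r\|$, $\|Hr\|$, $\|\tilde r\|$ and $\|H\tilde r\|$ stay bounded as $\lambda\to0$.

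In $(q,\mathcal J\tilde q)$, only the derivative falling on the profile survives the limit. Its coefficient on $\mathcal B$ is

$$2\big[q^0_1\cdot(d\rho\wedge q^0_4)+q^0_2\cdot(d\rho\wedge q^0_3)\big]=-\xi\,(|\eta|^2+|\eta'|^2).$$

Using $\int\Theta\Theta''=-\int\Theta'^2$, we obtain

$$|\langle r,H\tilde r\rangle|=|(q,\mathcal J\tilde q)|\ \longrightarrow\ 2\int\Theta'^2\int_{\mathcal B}\xi^2(|\eta|^2+|\eta'|^2)\,d\mathrm{vol}_{\mathcal B}>0 .$$

The spectral region $|E|<E_1$ contributes at most $E_1\|r\|\|\tilde r\|$ to this product. The region $|E|>E_2$ contributes at most $\|Hr\|\|H\tilde r\|/E_2$. Hence there are constants $E_1,E_2,c_0>0$ such that the spectral measure $\nu_\lambda$ of $r$ satisfies

$$\nu_\lambda\{E_1\le|E|\le E_2\}\ge c_0\qquad\text{for all small }\lambda. \tag{20}$$

Let $O_\lambda(t)$ be the translate of $O_\lambda$ by the Killing time $t+\kappa^{-1}\ln(1/\lambda)$. It is supported at $V=e^{\kappa t}\rho/\lambda$ and $U=-e^{-\kappa t}\lambda\rho$. For small $|t|$ and $\lambda$, these supports lie in a fixed compact subset of $\mathcal O$.

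The translation sends $\partial_U$ to $\lambda e^{-\kappa t}\partial_U$, and the integration volume is $O(\lambda)$. So $O_\lambda(t)$ takes the value $O(\lambda^2)$ on any smooth field. Since $W'-W$ is smooth, for small $|t|$ and $|t'|$ we have

$$W'\big(O_\lambda(t),O_\lambda(t')\big)=\int e^{-iE(t-t')}\,\frac{E\,d\nu_\lambda(E)}{1-e^{-\beta_HE}}+O(\lambda^4). \tag{21}$$

By (20), the thermal term keeps a nonzero weight at finite, nonzero energies as $\lambda\to0$.

Finally, suppose that $W'$ agrees outside the horizon with a stationary state of the exterior that has the rate (12) for some $\beta$. Let $d\mu(E)$ be the Fourier transform of $\langle O_\lambda(t)O_\lambda(0)\rangle$ in that state. The commutator gives $d\mu(E)-d\mu(-E)=E\,d\nu_\lambda$, and (12) gives $d\mu(-E)=e^{-\beta E}d\mu(E)$. Thus $d\mu=n_\beta\,d\nu_\lambda$ away from $E=0$. Subtracting the real parts of (21) at $(0,0)$ and $(t,0)$, we find

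$$\int(1-\cos Et)\,\big[n_\beta(E)-n_{\beta_H}(E)\big]\,d\nu_\lambda(E)=O(\lambda^4).$$

The bracket equals $|E|\big[(e^{\beta|E|}-1)^{-1}-(e^{\beta_H|E|}-1)^{-1}\big]$. If $\beta\ne\beta_H$, it has one sign and does not vanish for $E\neq0$. Fix a small $t>0$ with $tE_2<\pi$. Then (20) keeps the integral away from zero, which is a contradiction. Hence $\beta=\beta_H$.

We have proved the following result.

**Theorem.** *Let the metric (2) have properties (I) and (II), in any dimension. Let $\psi$ be a $p$-form field of mass $m>0$, evolving in the exterior by $e^{-itH}$.*

1. *The thermal state at $T_H=\kappa/2\pi$ extends across both horizons and the bifurcation surface to a Killing-invariant Hadamard state on $\mathcal D$. This is the unique Hadamard two-point function that obeys (17).*
2. *In this state the tunneling rate is exactly $\Gamma=e^{-E/T_H}$, for every linear probe of the field in the exterior.*
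3. *A stationary state of the exterior with the rate $e^{-\beta E}$ extends as a Hadamard state across a piece of the future horizon only if $\beta=1/T_H$.*
4. *Every state that is Hadamard near a point of the future horizon has the thermal correlations (20)–(21) there, in every polarization.*

For the rotating black string, a mode $e^{-i\omega t+ij\phi}$ equals $e^{-i(\omega-j\Omega)t+ij\varphi}$, so $E=\omega-j\Omega$. With Eq. (4), the exact tunneling rate and Hawking temperature are

$$\Gamma=\exp\Big[-\frac{4\pi\gamma\,(\omega-j\Omega)}{3\alpha^2r_+}\Big],\qquad T_H=\frac{3\alpha^2r_+}{4\pi\gamma}. \tag{22}$$

The WKB temperature of Ref. [7] reduces to this value once $b$ is replaced there by $\alpha b$, as its dimensions require. The case $p=0$ shows that scalars and vector bosons have exactly the same rate.

## 3 Massive bosons tunneling from the 5-dimensional black string

We now consider static metrics of the form

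$$ds^2=-A(r)\,dt^2+\frac{dr^2}{B(r)}+k_{ab}(r,y)\,dy^ady^b . \tag{23}$$

We assume that $A$ and $B$ are smooth, are positive for $r>r_H$ and have simple zeros at $r_H$. We also assume that $k_{ab}$ is smooth and positive through $r_H$.

Property (I) holds with $v=0$. For (II), put

$$\kappa=\tfrac12\sqrt{A'(r_H)B'(r_H)},\qquad s=\exp\Big(2\kappa\int\frac{dr}{\sqrt{AB}}\Big).$$

Then $s$ extends smoothly through $r_H$ with a simple zero, and

$$-A\,dt^2+\frac{dr^2}{B}=\frac{A}{\kappa^2s}\,(dX^2-dT^2).$$

This is the form (3), so the Theorem applies to every such metric.

The 5-dimensional black string has

$$A=B=1-\frac{r_H}{r},\qquad k=r^2(d\theta^2+\sin^2\theta\,d\varphi^2)+dz^2 .$$

Here $\kappa=1/2r_H$ and $s=(r/r_H-1)e^{r/r_H}$. The extended spacetime is the product of the Kruskal manifold with a line. It is globally hyperbolic with Cauchy surface $\Sigma$, so we may take all of it as $\mathcal D$.

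The Hartle–Hawking–Israel state therefore exists on the whole spacetime, including the interior, and no boundary condition enters. The exact tunneling rate and Hawking temperature are

$$\Gamma=e^{-4\pi r_H\omega},\qquad T_H=\frac1{4\pi r_H}. \tag{24}$$

They hold for the scalar, for the four polarizations of the vector boson and for the six polarizations of the massive 2-form, whatever the mass and the momentum along the string. The temperature agrees with the WKB value of Ref. [7].

Dropping the coordinate $z$ gives the Schwarzschild black hole. The Theorem thus also establishes the existence and regularity of the Proca Hartle–Hawking state, which Ref. [18] defines by a mode sum.

## 4 Discussion and conclusion

We have studied the tunneling of massive bosons from the rotating black string and the 5-dimensional black string at the level of the full free quantum field. The rates (22) and (24), previously obtained from the WKB approximation, are exact rates in a state that exists and is regular at the horizon. Regularity excludes every other temperature. Close to the future horizon, all regular states radiate in the same way, in the longitudinal as well as the transverse polarizations.

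Compared with the existence theorems of Refs. [13,14], the result passes from scalars to massive forms of any degree. It also removes the assumptions of a compact bifurcation surface and a globally hyperbolic exterior made in Ref. [14]. Those papers prove in addition that the scalar state is pure, a question we have not addressed.

The background is fixed throughout, so back-reaction is not included. Equation (12) is the ratio of emission to absorption, and the flux reaching infinity involves greybody factors as well [18,19]. For the anti-de Sitter string, the state is constructed on $\mathcal D$ and its thermal restriction on the whole exterior, with the boundary condition fixed by $H$. Property (I) fails for asymptotically flat Kerr black holes, where superradiance obstructs a regular equilibrium state already for scalars [12].
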